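# Closed-Form Gravitational Production of a Dark Matter Supermultiplet in Supergravity α-Attractor Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute analytically the gravitational particle production of a dark matter (DM) chiral multiplet after plateau inflation in supergravity. The inflaton is homogeneous, and the Hubble rate is small compared with the inflaton mass $m_\phi$ and the DM mass $m$. We derive the exact leading term of the abundance for a general plateau potential, including the fermion, the gravitino mass and non-minimal Kähler couplings. For T-model and E-model α-attractors, every harmonic of the oscillation is found in closed form. If the gravitino is light, a harmonic of frequency $\Omega$ creates the two scalars and the fermion in the ratio $(1+u)^2:(1-u)^2:2(1-u^2)$, where $u=2m/\Omega$. In the T-model the abundance peaks near $m=0.7\,m_\phi$ and falls as $e^{-4m/m_\phi}$, up to a power, for heavy DM. The required reheating temperature becomes an explicit function of $m$ and the tensor-to-scalar ratio, with no fitted constant.

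## 1 Introduction

All the evidence for dark matter (DM) is gravitational, so its origin may be gravitational as well. The expansion of the Universe at the end of inflation creates quanta of every field that is not conformally invariant. This gravitational particle production (GPP) can account for superheavy DM [1]; see [2] for a review.

Particles heavier than the Hubble rate are created mainly by the oscillating inflaton [3, 4]. The rate can be written as a sum over harmonics [5], and it agrees with the Bogoliubov calculation at large momentum [6]. Basso, Chung, Kolb and Long obtained late-time expansions for the first four harmonics [7]. The total abundance is harder to find. Much of it is created in the first Hubble time, when the oscillation is far from harmonic and late-time expansions do not apply.

Supergravity (SUGRA) changes the problem. Nakayama showed that the Hubble-induced mass cancels the leading oscillating term in the scalar frequency, and he estimated the remaining scalar and fermion yields [8]. Wang and Zhao computed the scalar spectra numerically for the T-model α-attractor [9]. They found a blue isocurvature spectrum and reheating temperatures of $10^3$–$10^7$ GeV. They left open an analytic treatment, the fermionic partner, non-quadratic minima and non-minimal couplings. Mode equations for general chiral sectors were recently given in [10] and applied to gravitinos in quadratic inflation.

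In this paper we treat all four open points in the limit $\alpha\to0$ at fixed $m/m_\phi$. We prove a formula for the leading term of the total abundance that holds through the anharmonic stage. For the T-model and the E-model we then find an exact relation between the oscillations of the Hubble rate and of the superpotential. It fixes how the DM is shared among the members of the multiplet, and it leads to the abundance in closed form. The fermion, which is not counted in [9], supplies up to half of the DM.

We set the reduced Planck mass $m_{\rm pl}=2.44\times10^{18}$ GeV to one, except in the relic density. Section 2 describes the background, the mode equations and the SUGRA model. Section 3 contains the results and their range of validity, and section 4 concludes. The longer derivations are in appendices A–C.

## 2 Theoretical framework

### 2.1 Inflation model

We write the inflaton potential as
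$$
V=3H_{\rm inf}^2\,g(y)^2,\qquad y=\frac{\phi}{\sqrt6\,\delta},\qquad H_{\rm inf}=\delta\,m_\phi . \tag{2.1}
$$
If $g'(0)=1$, the scale $m_\phi$ is the inflaton mass. Our main examples are the α-attractors [11]:

- the T-model, with $g=\tanh y$ and $\delta=\sqrt\alpha$;
- the E-model, with $g=1-e^{-y}$ and $\delta=\sqrt\alpha/2$.

We measure time in units of $1/m_\phi$ and put $H=\delta h$. The background equations become
$$
\ddot y+3\delta h\dot y+gg'=0,\qquad h^2=\dot y^2+g^2,\qquad \dot h=-3\delta\dot y^2 . \tag{2.2}
$$

By a plateau potential we mean one for which $g$ is smooth and has these properties:

- It has a zero of finite order $n$ at the origin, and $ygg'>0$ elsewhere.
- It satisfies $g(+\infty)=1$ and $|g(-\infty)|\ge1$.
- The action $J(h)=\oint\dot y\,dy$ of the frictionless orbit with energy $h^2<1$ has a finite limit $J(1)$.

This class contains $g=\tanh^n y$ for every positive integer $n$.

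For small $\delta$ the friction can be averaged over an orbit. If the period is $P$, then $\langle\dot y^2\rangle=J/P$ and $dJ/dh=hP$. Equation (2.2) gives $\dot J=-3HJ$, so the averaged background is
$$
h=1\quad(a\le1),\qquad a^3J(h)=J(1)\quad(a\ge1). \tag{2.3}
$$
This description of plateau models was used in [12].

### 2.2 Gravitational particle production

Let $p=k/a$ be the physical momentum. A rescaled scalar has conformal frequency $aE$, where $E^2=p^2+\mu^2(t)$. A Majorana fermion of constant mass has $E^2=p^2+m^2$. We collect the Bogoliubov coefficients in
$$
B=\big(\alpha_ke^{-i\int E\,dt},\ \beta_ke^{i\int E\,dt}\big)^T .
$$
In terms of Pauli matrices, the standard mode equations [2] are
$$
\begin{aligned}
\text{scalar:}\quad&\dot B=(-iE\sigma_3+\lambda\sigma_1)B,&\quad\lambda&=\frac{H\mu^2}{2E^2}+\frac{\partial_t\mu^2}{4E^2},\\
\text{fermion:}\quad&\dot B=(-iE\sigma_3-i\lambda\sigma_2)B,&\quad\lambda&=\frac{mpH}{2E^2}.
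\end{aligned}\tag{2.4}
$$

We remove the term linear in $H$ by passing to the next adiabatic basis, as in [13]:

- For a scalar, put $B=e^{\eta\sigma_2}Z$ with $\tanh2\eta=H\mu^2/2E^3$.
- For the fermion, put $B=e^{i\eta\sigma_1}Z$ with $\tan2\eta=\lambda/E$.

Then $\dot Z_2=i\tilde EZ_2+\kappa Z_1$ and $\dot Z_1=-i\tilde EZ_1\pm\kappa^*Z_2$, with the upper sign for scalars and
$$
\begin{aligned}
\text{scalar:}\quad&\kappa=\frac{\partial_t\mu^2}{4E^2}\cosh2\eta-i\dot\eta,&\quad\tilde E&=E\cosh2\eta-\lambda\sinh2\eta,\\
\text{fermion:}\quad&\kappa=-i\dot\eta,&\quad\tilde E&=\sqrt{E^2+\lambda^2}.
\end{aligned}\tag{2.5}
$$

The adiabatic vacuum is $Z=(1,0)^T$. Deep inside the horizon it reduces to the Bunch–Davies state. At late times $\eta\to0$, so $|Z_2|\to|\beta_k|$. Each spin state contributes
$$
a^3n=\|\beta\|^2\equiv\frac1{2\pi^2}\int_0^\infty dk\,k^2|\beta_k|^2 . \tag{2.6}
$$

### 2.3 SUGRA embedding

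We take the model of [9], which is built on [14], and add two non-minimal couplings:
$$
\begin{aligned}
\mathcal K&=-\tfrac12(\Phi-\bar\Phi)^2(1+c_\Phi|\chi|^2)+|S|^2(1+c_S|\chi|^2)+|\chi|^2,\\
\mathcal W&=f(\Phi)(1+\sqrt3\,S)+\tfrac12m\chi^2 .
\end{aligned}\tag{2.7}
$$
The case of [9] is $c_\Phi=c_S=0$, while $c_\Phi=c_S=1/3$ gives conformal coupling. As in [9], the background has $S=\operatorname{Im}\Phi=\chi=0$, with $\phi=\sqrt2\operatorname{Re}\Phi$ and $V=(\partial_\Phi f)^2$. Hence
$$
f=w+3\delta^2\int_0^yg(y')\,dy' .
$$
The constant $w$ is the gravitino mass in the vacuum. It is written $m_{3/2}/\sqrt3$ in [9].

On this background the scalar potential is
$$
e^{|\chi|^2}\left[\frac{V}{1+c_\Phi|\chi|^2}+\frac{3f^2}{1+c_S|\chi|^2}+|m\chi+\bar\chi\mathcal W|^2-3|\mathcal W|^2\right].
$$
The inflaton kinetic term adds $-c_\Phi\dot\phi^2/2$ to the squared mass of $\chi$. We expand in $\chi=(\chi_R+i\chi_I)/\sqrt2$ and use $V-a''/a^3=H^2$, where the primes on $a$ denote conformal time. This gives
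$$
\mu^2_{R,I}=m^2+(1-3c_\Phi)H^2+(1-3c_S)f^2\mp mf . \tag{2.8}
$$
The vacuum masses and the slopes $\partial\mu^2/\partial f$ in the vacuum are
$$
M_{R,I}^2=m^2+(1-3c_S)w^2\mp mw,\qquad b_{R,I}=2(1-3c_S)w\mp m . \tag{2.9}
$$

The fermion $\psi$ has constant mass $M_\psi=m$, because $\mathcal K$ and the relevant connections vanish on the background. The parity $\chi\to-\chi$ prevents it from mixing with the gravitino or the inflatino.

The production is driven by
$$
\dot H=-3\delta^2\dot y^2,\qquad\dot f=3\delta^2g\dot y . \tag{2.10}
$$
Both are bounded in modulus by $3H^2$.

## 3 Analytic results

### 3.1 General plateau potentials

Evaluate (2.10) on the frictionless orbit with energy $h^2$, and expand it as
$$
\dot H=\langle\dot H\rangle+\sum_{j\ge1}\big(i\Omega_jH_je^{i\Omega_jt}+{\rm c.c.}\big),\qquad
\dot f=\sum_{j\ge1}\big(i\Omega_jf_je^{i\Omega_jt}+{\rm c.c.}\big). \tag{3.1}
$$
For a species of mass $M$, let $v_j=(1-4M^2/\Omega_j^2)^{1/2}$. Here and below, such square roots are set to zero below threshold. Define the rates
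$$
\Gamma_{R,I}=\frac1{8\pi}\sum_jv_j\left|b_{R,I}f_j-\frac{2iM_{R,I}^2}{\Omega_j}H_j\right|^2,\qquad
\Gamma_\psi=\frac{m^2}{4\pi}\sum_jv_j^3|H_j|^2 . \tag{3.2}
$$

Our general result holds under the following conditions.

1. The function $g$, the couplings $c_\Phi,c_S$ and the ratios $m/m_\phi>0$ and $w/m_\phi$ are fixed, with $M^2_{R,I}>0$.
2. For each $\delta$, the background is any solution of (2.2) with $h<1$ at the initial time $t_i$. The slow-roll trajectory is an example.
3. The time $t_i$ lies a fixed number $N>\frac13\ln[J(1)/J(\frac12)]$ of e-folds before $h=\frac12$. The scale factor is normalised to agree with (2.3) at $h=\frac12$.
4. The DM starts in the adiabatic vacuum.

**Then, as $\delta\to0$, the exact mode equations give, for $X=R,I,\psi$,**
$$
\lim_{t\to\infty}a^3n_X=\int_1^\infty\frac{da}{a}\,\frac{a^3\,\Gamma_X}{H}+o(H_{\rm inf}^3), \tag{3.3}
$$
**where the integral is taken on the background (2.3).**

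The proof is in appendix A. Since $H_j,f_j\propto\delta^2$, the integral equals $H_{\rm inf}^3$ times a number independent of $\delta$ and $N$.

Rates of golden-rule form are familiar [4, 5]. The content of (3.3) is that they give the whole leading term, starting from the edge of the plateau where the period diverges. The exit from inflation adds nothing at this order, and no choice of an "end of inflation" enters.

The coupling $c_\Phi$ drops out of (3.3), and $c_S$ enters only together with $w$. This differs from the model of [8], where a non-minimal coupling to the stabiliser restores the unsuppressed rate. In (2.7) one superfield carries both the kinetic and the potential energy of the inflaton. The coupling $c_\Phi$ therefore multiplies their sum, which hardly oscillates.

### 3.2 Harmonics of the α-attractors

Put $\dot y+ig=he^{i\vartheta}$. On a frictionless orbit $\dot\vartheta=g'$, and (2.10) becomes
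$$
\dot H-i\dot f=-\tfrac32H^2\big(1+e^{2i\vartheta}\big). \tag{3.4}
$$
We label the orbits by $\xi>0$ and define
$$
h=\operatorname{sech}\xi,\qquad\nu=\tanh\xi,\qquad\zeta=e^{i\nu t}.
$$

In the T-model, $s=\sinh y$ obeys $\dot s^2=h^2-\nu^2s^2$. Thus $s=(h/\nu)\sin\nu t$, and
$$
e^{2i\vartheta}=\frac{\nu\cos\nu t+i\sin\nu t}{\nu\cos\nu t-i\sin\nu t}=\frac{\zeta^2-e^{-2\xi}}{1-e^{-2\xi}\zeta^2}. \tag{3.5}
$$
In the E-model, the equation $\dot\vartheta=1-h\sin\vartheta$ is solved by
$$
e^{i\vartheta}=i\,\frac{\zeta+e^{-\xi}}{1+e^{-\xi}\zeta}. \tag{3.6}
$$

Both expressions are analytic in $|\zeta|\le1$. Hence $\dot H-i\dot f$ contains no negative frequencies, and its conjugate contains no positive ones. For every harmonic and every amplitude, therefore,
$$
f_j=iH_j . \tag{3.7}
$$
Expanding (3.5) and the square of (3.6) in powers of $\zeta$ gives
$$
\begin{aligned}
\text{T-model:}\quad&\Omega_j=2j\tanh\xi,&\quad|H_j|&=\frac{3\delta^2}{2j}\,e^{-2j\xi},\\
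\text{E-model:}\quad&\Omega_j=j\tanh\xi,&\quad|H_j|&=\frac{3\delta^2}{j}\,e^{-j\xi}\,|1-j\tanh\xi| .
\end{aligned}\tag{3.8}
$$
For any gravitino mass, the scalar rates reduce to
$$
\Gamma_{R,I}=\frac1{8\pi}\sum_jv_j|H_j|^2\left(b_{R,I}-\frac{2M^2_{R,I}}{\Omega_j}\right)^2 . \tag{3.9}
$$

Now let $w=0$, so that the multiplet is degenerate, and put $u=2m/\Omega_j$. Each harmonic then obeys
$$
\Gamma^{(j)}_R:\Gamma^{(j)}_I:\Gamma^{(j)}_\psi=(1+u)^2:(1-u)^2:2(1-u^2),\qquad
\sum_X\Gamma_X^{(j)}=\frac{m^2}{2\pi}v_j|H_j|^2 . \tag{3.10}
$$
Near threshold almost all the particles are $\chi_R$. Far above it, half of them are fermions. In [8] the background superpotential is constant and the fermion dominates. Here the oscillation of $f$ raises the scalars to the same level.

The ratio (3.10) is special. Appendix C shows that, among even analytic plateau potentials with a quadratic minimum, only the T-model satisfies it.

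### 3.3 Relic abundance and reheating temperature

Setting $\zeta=0$ in (3.5) and (3.6) gives $\langle e^{2i\vartheta}\rangle=-e^{-2\xi}$ in both models. Hence $\langle\dot y^2\rangle=h^2(1-e^{-2\xi})/2$, and the averaged equations give
$$
\dot\xi=3H_{\rm inf}\,e^{-\xi},\qquad a^3=e^\xi\cosh\xi . \tag{3.11}
$$
This is equivalent to $H^2=H_{\rm inf}^2(2a^{-3}-a^{-6})$, which was found for the T-model in [12].

The relic density depends on $Y_X=\lim_{t\to\infty}n_X/H^2$. At late times $a^3H^2\to2H^2_{\rm inf}$, and appendix A shows that this limit commutes with $\delta\to0$. To leading order, (3.3) becomes
$$
Y_X=\frac1{6H_{\rm inf}^3}\int_0^\infty d\xi\,e^{2\xi}\cosh\xi\;\Gamma_X(\xi). \tag{3.12}
$$
Together with (3.2), (3.8) and (3.9), this gives each species explicitly in both models, for any gravitino mass.

We evaluate it for the T-model with $w=0$. With $x=m/m_\phi$, the total is
$$
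\boxed{\;\sum_XY_X=\frac{3}{32\pi}\,x^2G(x)\,H_{\rm inf},\qquad
G(x)=\sum_{j\ge1}\frac2{j^2}\int_0^\infty d\xi\,\cosh\xi\;e^{-(4j-2)\xi}\sqrt{1-\frac{x^2}{j^2\tanh^2\xi}}\;}\tag{3.13}
$$
Appendix B derives the two limits
$$
G(0)=\frac{40}3\ln2-\frac{16\pi}9-\frac{2\pi^2}9\approx1.464,\qquad
G(x)\sim\frac{3\sqrt{2\pi}}{64}\,x^{-7/2}e^{-4x}\quad(x\to\infty). \tag{3.14}
$$
The second limit fixes the exponent of the rapid fall above $m_\phi$ that was seen in [9].

The first harmonic vanishes for $x\ge1$. For $x<1$ it is
$$
G_1(x)=\frac43\,\frac{(1-2x^2)\,\mathbf E+x^2\,\mathbf K}{1-x^2}-\pi x , \tag{3.15}
$$
where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $\sqrt{1-x^2}$. The other harmonics obey
$$
0\le G-G_1\le0.131\,e^{-5x/2}.
$$

If reheating is matter dominated and ends after the production is over, the ratio of DM energy to entropy is [9]
$$
\frac\rho s=\frac{mT_{\rm rh}}{4m_{\rm pl}^2}\sum_XY_X .
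$$
We require $\rho/s=4\times10^{-10}$ GeV. For 57 e-folds of observable inflation, the usual slow-roll formulae give $m_\phi\approx1.5\times10^{13}$ GeV and a tensor-to-scalar ratio $r\approx3.7\times10^{-3}\alpha$. Then
$$
T_{\rm rh}=\frac{128\pi}{3}\,\frac{m_{\rm pl}^2}{m_\phi^2}\,\frac{\rho/s}{\sqrt\alpha\,x^3G(x)}
\approx\frac{8.6\times10^3\ {\rm GeV}}{x^3G(x)}\left(\frac{10^{-4}}r\right)^{1/2}. \tag{3.16}
$$
This formula has three regimes.

- For $H_{\rm inf}\ll m\ll m_\phi$, with $\delta\to0$ taken first, $T_{\rm rh}\propto m^{-3}$. Counting only the scalars would overestimate it by a factor of two.
- The smallest $T_{\rm rh}$ occurs near $x=0.7$. At $x=1/\sqrt2$ we have $G_1=\frac43\mathbf K-\pi/\sqrt2\approx0.251$, so $T_{\rm rh}\approx9\times10^4\,(10^{-4}/r)^{1/2}$ GeV. At $r=10^{-4}$ this lies inside the range reported in [9].
- Above $m_\phi$ the required temperature grows exponentially. The asymptotic form (3.14) puts $T_{\rm rh}=10^9$ GeV at roughly $m=2m_\phi$ for $\alpha=10^{-3}$.

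### 3.4 Spectrum, isocurvature and range of validity

The harmonics (3.8) can be checked against the literature. Let $\kappa_j$ be the harmonics of the coupling, given in (A.6). By stationary phase, a mode that crosses $2E=\Omega_j$ at late times acquires
$$
|\beta_k|^2\simeq\frac{\pi E\,|\kappa_j|^2}{Hp^2}.
$$
Setting $b=0$ describes a conformally coupled scalar without supersymmetry, for which $|\kappa_j|=2x^2|H_j|/\Omega_j^2$. We use $e^{-\xi}\simeq H/2\delta$ and compare with eq. (4.3) of [7]. The cubic and quartic couplings of that paper are $(\alpha_3,\alpha_4)=(0,-1/(3\delta^2))$ for the T-model and $(-1/(2\delta),\,7/(24\delta^2))$ for the E-model.

| $\Omega_j$ | Power of $H$ in $\lvert\kappa_j\rvert/x^2$ | Coefficient, T-model | Coefficient, E-model | Coefficient in [7] |
|---|---|---|---|---|
| 1 | $H^3$ | $0$ | $3/(2\delta)$ | $3\lvert\alpha_3\rvert$ |
| 2 | $H^2$ | $3/16$ | $3/16$ | $3/16$ |
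| 3 | $H^3$ | $0$ | $1/(18\delta)$ | $\lvert\alpha_3\rvert/9$ |
| 4 | $H^4$ | $3/(512\delta^2)$ | $9/(512\delta^2)$ | $3\lvert68\alpha_3^2+24\alpha_4-21+12x^2\rvert/4096$ |

The first three rows agree exactly. The last agrees up to a relative correction of order $\delta^2$.

The stationary-phase estimate needs only $H\ll m_\phi$ at the resonance, so it also gives the large-$k$ tail at any $\alpha$. Take $w=c_\Phi=0$ and $x<1$, and let $H_k\propto k^{-3/2}$ be the Hubble rate when $p=\sqrt{1-x^2}$. The term $H^2$ in (2.8) adds $2HH_1$ inside the modulus in (3.2). With $|H_1|=3H^2/8$ we find, per spin state,
$$
|\beta_k|^2_{R,I}\simeq\frac{9\pi}{256}\,H_k^3\,\frac{x^2(1\pm x)^2+4H_k^2}{1-x^2},\qquad
|\beta_k|^2_\psi\simeq\frac{9\pi}{256}\,H_k^3\,x^2 . \tag{3.17}
$$
For light DM the scalar tail falls as $k^{-15/2}$ until $H_k\simeq m/2$, and as $k^{-9/2}$ afterwards.

The isocurvature spectrum of one scalar is [9, 15]
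$$
\Delta^2(k)=\frac{k^3}{2\pi^2(a^3n)^2}\int\frac{d^3k'}{(2\pi)^3}\Big[|\beta_{k'}|^2|\alpha_{k''}|^2+\operatorname{Re}\big(\alpha^*_{k'}\beta_{k'}\alpha_{k''}\beta^*_{k''}e^{i\varphi}\big)\Big],
$$
where $k''=|\vec k-\vec k'|$ and $\varphi$ is a phase. By the Cauchy–Schwarz inequality, each term integrates to at most $a^3n\sup_k|\alpha_k|^2$. Equation (A.3) gives $\sup_k|\alpha_k|^2=1+O(\delta^2)$, so for all $k$
$$
\Delta^2(k)\le\big(1+O(\delta^2)\big)\frac{k^3}{\pi^2a^3n}. \tag{3.18}
$$
This is twice the Poisson noise. For $m=10^{13}$ GeV and $k=0.05\ {\rm Mpc}^{-1}$, the scalars contribute less than $10^{-59}$ to the DM isocurvature power.

Equation (3.3) is a statement about a limit, and we have not bounded its error at a given $\alpha$. It does not replace the numerical results of [9] for $\alpha\sim1$ or for $m\lesssim H_{\rm inf}$. The first swings of the T-model are weakly damped only for $\alpha\ll3\times10^{-3}$ [12]. We expect this to matter less near the peak of the abundance, where the first harmonic opens only after $H$ has fallen to $0.7H_{\rm inf}$, but we have not proved it.

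Like [9], we assume a homogeneous inflaton. According to [12], the T-model condensate fragments for $r\lesssim4\times10^{-7}$, that is $\alpha\lesssim10^{-4}$. In that case (3.12), cut off at the time of fragmentation, counts only the particles created before it.

## 4 Conclusion and outlook

We derived the leading GPP abundance of a heavy chiral multiplet for any plateau potential in the SUGRA model (2.7). For the T-model and the E-model, the Hubble rate and the superpotential have harmonics of equal size that are a quarter of a cycle apart. This gives the branching ratios (3.10) and the explicit abundance (3.12). For the T-model with a light gravitino, the reheating temperature is (3.16). It includes the fermion and does not depend on the two non-minimal couplings.

Three problems remain. The corrections in $\alpha$ would show how far the formulae extend towards observable values of $r$. The regime $m\lesssim H_{\rm inf}$ requires solving the mode equation on the background (3.11), for which we have no closed form. Finally, the production after fragmentation probably needs a lattice calculation.

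## A Proof of the abundance formula

Constants denoted by $C$ and $c$ are positive and independent of $\delta$, $k$ and $t$.

**Background.** On any range $\epsilon\le h\le1-\epsilon$, the system (2.2) is a small perturbation of an oscillator with nonzero frequency. The one-frequency averaging theorem [16] then states that the slow variables follow the averaged equations up to $O(\delta)$ for times of order $1/\delta$. Thus $h$ and $a$ converge to (2.3) on this range. Integrals of continuous functions of the state over the slow time $\delta\cdot t$ converge to the integrals of their orbit averages. At earlier times $1-\epsilon<h<1$, because $h$ is monotonic.

For late times, define
$$
Q=\ln h+\frac{3\delta}{n+1}\,\frac{y\dot y}h .
$$
When $h$ is small, $y=O(h^{1/n})$ and $ygg'=ng^2(1+O(y))$. Equation (2.2) gives
$$
\frac{dQ}{d\ln a}=-\frac{3n}{n+1}+O(h^{1/n}),\qquad Q-\ln h=O(\delta\,h^{1/n}).
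$$
Hence $h$ decays as a power of $a$, and the error term is integrable in $\ln a$. From any late time onwards, $a^{3n/(n+1)}h$ changes by a relative amount $O(h^{1/n})$, uniformly in $\delta$. This justifies the exchange of limits in (3.12). It also gives, for all $t\ge t_i$,
$$
h\le Ca^{-3/2}. \tag{A.1}
$$

Let $t_1$ be the time at which $h=1-\epsilon$, with $\epsilon<\frac12$. By (2.2),
$$
\int_{t_i}^{t_1}\dot y^2\,dt\le\frac{\epsilon}{3\delta},\qquad t_1-t_i\le\frac{2N}\delta .
$$
For $t\ge t_1$ we have $|y|\le C_\epsilon$. The Cauchy–Schwarz inequality then gives $\delta|y|\le\delta C_\epsilon+\sqrt{N\epsilon}$ at all times. Since $\epsilon$ is arbitrary, $\delta\sup|y|\to0$. Now $|f-w|\le3\delta^2|y|h$, so $f-w=o(H)$ and $\mu^2-M^2=o(H)$, uniformly in time.

**The coupling.** From here on $E=\sqrt{p^2+M^2}$. We insert the last estimates and $\dot p=-Hp$ into (2.5), and obtain
$$
\kappa=\kappa_{\rm osc}+H^2R(p)+\kappa_{\rm rem},\qquad
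\kappa_{\rm osc}=\begin{cases}\dfrac{b\dot f}{4E^2}-\dfrac{iM^2\dot H}{4E^3}&\text{(scalar)},\\[2ex]-\dfrac{imp\dot H}{4E^3}&\text{(fermion)}.\end{cases}\tag{A.2}
$$
Here $R=ip\,\partial_p(M^2/4E^3)$ for a scalar, and $R=ip\,\partial_p(mp/4E^3)$ for the fermion.

We say that a function $A(t,k)$ has size $\sigma(t)$ if
$$
|(k\partial_k)^lA|\le\frac{\sigma(t)}{1+p^2},\qquad l=0,1,2 .
$$
The expressions (2.5) are smooth in $p$, $H$ and $\mu^2$, and $p\partial_p$ preserves their decay at large $p$. The sizes are therefore as follows:

- $\kappa$ and $H^2R$ have size $CH^2$;
- $\kappa_{\rm osc}$ has size $C\delta^2h|\dot y|$;
- $\kappa_{\rm rem}$ has size $o(H^2)$.

**Reduction to first order.** By (A.1),
$$
L_k\equiv\int_{t_i}^\infty|\kappa|\,dt\le C\delta\int_{a(t_i)}^\infty\frac{da}a\,\frac{a^{-3/2}}{1+k^2/a^2}\le\frac{C\delta}{(1+k)^{3/2}}. \tag{A.3}
$$
Put $\Theta=2\int\tilde E\,dt$. The Dyson series for $Z_2$ contains only odd powers of $\kappa$, and its term of order $l$ is at most $L_k^l/l!$. Hence $|\beta_k|\le\sinh L_k$. Up to a phase,
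$$
\beta_k=\int_{t_i}^\infty\kappa\,e^{-i\Theta}dt+O(L_k^3).
$$
The last term has norm $O(\delta^3)$. This is negligible, since we need $\|\beta\|$ only up to $o(\delta^{3/2})$.

**A kernel estimate.** Let $A$ have size $\sigma$ on an interval $\mathcal I$ over which $a$ grows by a bounded factor. Then
$$
\Big\|\int_{\mathcal I}Ae^{-i\Theta}dt\Big\|^2=\iint_{\mathcal I^2}dt\,dt'\,D(t,t'),\qquad
D=\frac{a(t)^3}{2\pi^2}\int_0^\infty dp\,p^2A(t,k)A^*(t',k)\,e^{-i\tau\Psi(p)} .
$$
Here $\tau=t-t'$ and $k=a(t)p$, and $\Psi$ is the average of $2\tilde E$ between $t'$ and $t$.

The frequency $\tilde E$ differs from $\sqrt{p^2+\mu^2}$ by $\delta^2$ times a smooth decaying function of $p^2$. For small $\delta$ it follows that
$$
\Psi'\ge\frac{c\,p}{1+p},\qquad|(p\partial_p)^l\Psi'|\le\frac{Cp}{1+p}\quad(l\le2).
$$

For $|\tau|\le1$ the $p$ integral is bounded by $C\sigma(t)\sigma(t')$. For $|\tau|>1$ we split it smoothly at $p=|\tau|^{-1/2}$. Apart from the factor $\sigma(t)\sigma(t')$, the inner part is $O(|\tau|^{-3/2})$. In the outer part we integrate by parts twice. Each step gains a factor $C(1+p)/(|\tau|p^2)$, so this part is at most
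$$
\frac C{\tau^2}\int_{|\tau|^{-1/2}}^\infty\frac{dp}{p^2}=C|\tau|^{-3/2}.
$$
We conclude that
$$
|D(t,t')|\le\frac{Ca^3\,\sigma(t)\sigma(t')}{(1+|t-t'|)^{3/2}}. \tag{A.4}
$$
Using $2\sigma(t)\sigma(t')\le\sigma(t)^2+\sigma(t')^2$, we obtain
$$
\Big\|\int_{\mathcal I}Ae^{-i\Theta}dt\Big\|^2\le C\int_{\mathcal I}a^3\sigma^2\,dt . \tag{A.5}
$$

**Early times, late times and the remainder.** Fix a large $a_2$, reached at time $t_2$. The bound (A.5) removes three contributions to $\beta$.

1. After $t_2$, each e-fold contributes a norm of at most $C\delta^{3/2}a^{-3/4}$, by (A.1). The sum over e-folds is at most $C\delta^{3/2}a_2^{-3/4}$.
2. Before $t_2$, the term $\kappa_{\rm rem}$ contributes $o(\delta^{3/2})$.
3. Before $t_1$, the term $\kappa_{\rm osc}$ contributes at most $C\delta^2\big(\int\dot y^2dt\big)^{1/2}\le C\delta^{3/2}\sqrt\epsilon$. This covers the edge of the plateau, where averaging fails.

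**The leading term.** It remains to treat $\kappa_{\rm osc}$ on $[t_1,t_2]$ and $H^2R$ on $[t_i,t_2]$. In each squared norm we use $\tau$ and the slow time as integration variables. By (A.4), the integrand divided by $\delta^4$ is dominated by $C(1+|\tau|)^{-3/2}$. We may therefore take $\delta\to0$ at fixed $\tau$.

Over a fixed time $\tau$, the quantities $a$ and $h$ change by $O(\delta)$, and $\Psi\to2E$. On $[t_1,t_2]$ the trajectory also stays within $O(\delta)$ of a frictionless orbit. Averaging then replaces $D$ by
$$
\frac{a^3}{2\pi^2}\int_0^\infty dp\,p^2\sum_{j\in\mathbb Z}|\kappa_j(p)|^2\,e^{i(\Omega_j-2E)\tau},
$$
where $\kappa_j$ are the Fourier coefficients of the term in question and $\Omega_{-j}=-\Omega_j$.

This function of $\tau$ is integrable by (A.4). Its spectral density is continuous, because each term vanishes at threshold and the sum converges uniformly. Fourier inversion therefore applies, and the $\tau$ integral sets $2E=\Omega_j$.

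The term $H^2R$ has only zero frequency, while $2E\ge2M>0$. Its norm is therefore $o(\delta^{3/2})$. For $\kappa_{\rm osc}$ the squared norm is, up to $o(\delta^3)$,
$$
\int_{t_1}^{t_2}dt\,a^3\sum_{j\ge1}\frac{pE}{2\pi}|\kappa_j|^2\Big|_{E=\Omega_j/2},\qquad
|\kappa_j|=\begin{cases}\dfrac1{\Omega_j}\left|bf_j-\dfrac{2iM^2}{\Omega_j}H_j\right|&\text{(scalar)},\\[2ex]\dfrac{mv_j|H_j|}{\Omega_j}&\text{(fermion)}.\end{cases}\tag{A.6}
$$
Since $pE=v_j\Omega_j^2/4$, and the fermion has two helicities, this reproduces the rates (3.2). Finally we let $\epsilon\to0$ and $a_2\to\infty$. The triangle inequality then gives (3.3).

## B Evaluation of $G$

**Small mass.** At $x=0$ the integrals in (3.13) are elementary:
$$
G(0)=\sum_{j\ge1}\frac1{j^2}\left(\frac1{4j-3}+\frac1{4j-1}\right).
$$
Partial fractions give
$$
\sum_{j\ge1}\frac1{j^2(4j-c)}=-\frac{\pi^2}{6c}+\frac4{c^2}\big[\psi_0(1)-\psi_0(1-c/4)\big],
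$$
where $\psi_0$ is the digamma function. The bracket equals $3\ln2-\pi/2$ for $c=1$ and $3\ln2+\pi/2$ for $c=3$. This gives $G(0)$ in (3.14).

**Higher harmonics.** The $j$-th integrand vanishes for $\xi<x/j$. The $j$-th term is therefore at most $e^{-(4j-3)x/j}$ times its value at $x=0$. Summing over $j\ge2$ gives $G-G_1\le(G(0)-\frac43)e^{-5x/2}$.

**First harmonic.** The substitution $\sinh^2\xi=(z^2+x^2)/(1-x^2)$ gives
$$
G_1=\frac2{1-x^2}\int_0^\infty dz\,z^2\left(\sqrt{\frac{z^2+1}{z^2+x^2}}-1\right)^2 .
$$
Let $U=\sqrt{(z^2+1)(z^2+x^2)}$. Let $I_l$ be $\int_0^\Lambda z^l\,dz/U$ in the limit $\Lambda\to\infty$, with positive powers of $\Lambda$ dropped. These powers cancel in $G_1$, and expanding the square gives
$$
G_1=-\pi x-\frac{4(I_2+I_4)}{1-x^2}.
$$
The substitution $z=\cot\varphi$ gives $I_0=\mathbf K$ and $I_2=-\mathbf E$. Integrating $(zU)'$ gives $3I_4+2(1+x^2)I_2+x^2I_0=0$. These relations yield (3.15).

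**Large mass.** Put $E=j\tanh\xi$, so that the integrand is supported on $E\ge x$. We have $4j\xi\ge4E(1+\frac13\tanh^2\xi)$, with equality up to $O(E\xi^4)$ at small $\xi$. For large $x$ the dominant region is thus $\xi=O(x^{-1/2})$ and $E-x=O(1)$. There the sum over $j$ is a Riemann sum in $E$ with step $\xi\to0$. Laplace's method gives
$$
G\sim\frac2{x^2}\int_0^\infty d\xi\,\xi\,e^{-4x\xi^2/3}\int_x^\infty dE\,e^{-4E}\sqrt{\frac{2(E-x)}x}=\frac{3\sqrt{2\pi}}{64}\,x^{-7/2}e^{-4x}.
$$

## C Uniqueness of the T-model

Let $g$ be odd and analytic, with $g'(0)=1$. Near the origin $g'=F(g)$, where $F$ is even and analytic and $F(0)=1$. A frictionless orbit obeys $\dot\vartheta=F(h\sin\vartheta)$. Let $\theta(\vartheta)$ be the angle that grows uniformly in time, with $\theta(0)=0$ and $\theta(2\pi)=2\pi$.

By (3.2), the lowest harmonic obeys the ratio (3.10) only if $|f_1/(iH_1)\pm u|=1\pm u$ for both signs. For $0<u<1$ this forces $f_1=iH_1$. By (3.4) and an integration by parts, that is equivalent to
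$$
\Xi(h)\equiv\frac1{2\pi}\int_0^{2\pi}e^{2i\vartheta+2i\theta(\vartheta)}\,d\vartheta=0 .
$$

First take $F=1-\gamma g^2$. Then $\Xi$ is an analytic function of $\gamma h^2$. It vanishes for $\gamma>0$ by (3.5), and hence for every $\gamma$ at small $h$.

Suppose instead that $F=1-\gamma g^2+\gamma_lg^{2l}+\dots$, with $l\ge2$ and $\gamma_l\neq0$. Relative to the previous case, $d\theta/d\vartheta$ changes by
$$
-\gamma_lh^{2l}\big(\sin^{2l}\vartheta-\langle\sin^{2l}\vartheta\rangle\big)+O(h^{2l+2}).
$$
One more integration by parts gives
$$
\Xi=\frac{\gamma_l}2\,h^{2l}\,\langle e^{4i\vartheta}\sin^{2l}\vartheta\rangle+O(h^{2l+2})=\frac{\gamma_l}{2\cdot4^l}\binom{2l}{l-2}h^{2l}+O(h^{2l+2}),
$$
which is nonzero at small $h$.

The ratio (3.10) at all small amplitudes therefore requires $g'=1-\gamma g^2$. A plateau at $g=1$ sets $\gamma=1$, so $g=\tanh y$.
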